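# Wigner chains of spin-orbit-coupled dipolar bosons at vanishing dipole strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far Rashba coupling can lower the dipole strength needed to localize trapped bosons. For every particle number $N$, we prove that the ground state stays Wigner-localized as the dimensionless dipole moment $D$ tends to zero, provided the spin-orbit strength $k$ obeys $kD\ge C(\ln 1/D)^{3/2}$. The state is a chain of parallel beams placed at the zeros of a Hermite polynomial, and we obtain its energy, density and pair distribution in closed form. For $N\ge3$ the condition is also necessary for this order, up to the value of $C$.

## 1 Introduction

Laser-induced spin-orbit (SO) coupling [1] allows one to reshape the dispersion of ultracold atoms. With Rashba symmetry the dispersion minimum becomes a ring, and in a harmonic trap the low-lying levels form nearly flat bands [2].

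Weak interactions can then have large effects. Correlated states of short-range interacting bosons have been found by exact diagonalization [3–5], and trapped condensates have been described by mean-field and ring models [6,7]. For uniform fermions, Berg, Rudner and Kivelson proposed variational Wigner crystals with strongly elongated cells [8], and related anisotropic phases were studied in [9,10]. Our trial state uses their idea that confinement across the direction of motion is cheap.

Trapped dipoles without SO coupling localize only at strong interaction [11]. Following work on quantum dots [12], Yousefi *et al.* [13] showed numerically, for $N\le4$, that Rashba coupling lowers the required dipole moment. For three bosons they found localization at $D=1$ and $k=2.8$, compared with $D=5$ at $k=0$. For electrons, Naseri, Zazunov and Egger [14] found from a single-band model and numerics that the threshold for a different order, orbital ferromagnetism, vanishes as $k\to\infty$. To our knowledge, neither the dependence of the dipolar localization threshold on $k$ nor the ordered state at weak coupling has been determined.

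We settle both for a chain-ordered state, working with the full Hamiltonian and making no mean-field or single-band approximation. For $N\ge3$ its threshold is of order $(\ln k)^{3/2}/k$. Section 2 defines the model and develops the estimates we need, Sec. 3 states and proves the results, and Sec. 4 discusses their scope.

## 2 Model and method

Following [13], we take $N\ge2$ bosons with two pseudo-spin states in a planar harmonic trap. In oscillator units,

$$
H=\sum_i h_i+D^2\sum_{i<j}V(\mathbf r_i-\mathbf r_j),\qquad h=\tfrac12\big[(\mathcal S+k)^2+r^2-1\big],\qquad \mathcal S=\hat\sigma_xp_y-\hat\sigma_yp_x .\tag{1}
$$

Since $\mathcal S^2=p^2$, this is the Hamiltonian of [13] plus the constant $N(k^2-1)/2$. Its lowest bosonic eigenvalue is $E$.

The dipoles lie in the $xz$-plane at an angle $\Theta$ to the $x$-axis. We treat two cases together. The first is a strictly planar gas ($l_z=0$) at any tilt with $3\cos^2\Theta<1$, that is, $\Theta>54.7^\circ$:

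$$
V=V_0=(r^2-3x^2\cos^2\Theta)/r^5 .
$$

The second is a layer of thickness $l_z=o(D)$ with $\Theta=90^\circ$:

$$
V(r)=\frac2{\sqrt\pi}\int_0^\infty \frac{e^{-u}\,u^{1/2}\,du}{(r^2+2l_z^2u)^{3/2}} .
$$

This is the quasi-two-dimensional potential of [11,13]. To see this, insert $e^tK_n(t)=\int_0^\infty e^{-2tu}(1+2u)^n[u(1+u)]^{-1/2}du$, $n=0,1$, in their formula and integrate by parts.

We let $D\to0$ at fixed $N$ and $\Theta$, and put

$$
\varepsilon=\sqrt D,\qquad \gamma=kD=k\varepsilon^2,\qquad \Lambda=\ln(1/\varepsilon).
$$

In both cases

$$
c\,(r+l_z)^{-3}\le V\le V_0,\qquad \varepsilon^3V(\varepsilon\mathbf r)\to V_0(\mathbf r)\ \text{ locally uniformly on }\mathbf r\ne0 .\tag{2}
$$

The letters $c,C$ denote positive constants independent of $\varepsilon$ and $k$.

Write $\mathbf e(\theta)=(\cos\theta,\sin\theta)$, $\mathbf p_i=\rho_i\mathbf e(\theta_i)$, $t_i=\rho_i-k$, $\theta_{ij}=\theta_i-\theta_j$ and $L_i=-i\partial_{\theta_i}$. Let $\varphi(t)=\pi^{-1/4}e^{-t^2/2}$. Absolute values of wave functions include the norm in spin and in all variables not displayed.

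The physical picture is that a particle on the Rashba ring forms a beam of unit length along $\mathbf e(\theta)$, displaced sideways by $-L/k$. The four lemmas below make this precise. They apply to any sequence of normalized bosonic states $\psi$ with

$$
\varepsilon\to0,\qquad\gamma\to\infty,\qquad\langle H\rangle\le C\varepsilon^2 .\tag{3}
$$

**Lemma 1 (radial motion).** *In momentum space $\hat\psi=\hat\psi_0+\hat\psi_1$, where*

$$
\hat\psi_0=F(\theta_1,\dots,\theta_N)\prod_i\rho_i^{-1/2}\varphi(t_i)\,\mathbf 1_{|t_i|\le k/2},
$$

*$F$ is a symmetric spinor with $\|F\|\le1$, and*

$$
\frac{\|\nabla F\|^2}{2k^2+1}+c\,\|(1+|t|)\hat\psi_1\|^2\le\sum_i\langle h_i\rangle+\frac C{k^2}.\tag{4}
$$

*In particular $\|F\|\to1$, $\|\nabla F\|\le Ck\varepsilon$, $\|(1+|t|)\hat\psi_1\|\le C\varepsilon$ and $\langle V(\mathbf r_i-\mathbf r_j)\rangle\le C\varepsilon^{-2}$.*

*Proof.* We have $h\ge\frac12(t^2-\Delta_{\mathbf p}-1)$. Choose a smooth symmetric function $\vartheta(t/k)\in[0,\pi/2]$ that is $0$ for $\max|t_i|\le k/4$ and $\pi/2$ for $\max|t_i|\ge k/2$. Splitting $\hat\psi$ into $\hat\psi\cos\vartheta$ and $\hat\psi\sin\vartheta$ changes the quadratic form by $O(k^{-2})$, by the usual localization formula. On the second piece the form is at least $|t|^2/4$.

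For the first piece put $U=\hat\psi\cos\vartheta\prod\rho_i^{1/2}$, extended by zero to $t\in\mathbb R^N$. Its energy is

$$
\langle U,\mathcal NU\rangle+\tfrac12\sum_i\|\rho_i^{-1}L_iU\|^2+O(k^{-2}),\qquad\mathcal N=\tfrac12\sum_i(-\partial_{t_i}^2+t_i^2-1).
$$

Define $F=\int U\prod\varphi(t_i)\,dt$. The oscillator gap gives $\|(1+|t|)(U-F\prod\varphi)\|^2\le C\langle U,\mathcal NU\rangle$. The Cauchy–Schwarz inequality gives $\|L_iF\|^2\le(k^2+\frac12)\|\rho_i^{-1}L_iU\|^2$. Together these prove (4). The remaining claims follow from (3) and $V\ge0$. ∎

We will repeatedly shift the argument of $F$. If a displacement $\Delta(\theta)$ has a small derivative on a strip where $\theta_{12}$ lies in an interval, then on that strip

$$
\|F(\theta+\Delta(\theta))-F(\theta)\|\le Ck\varepsilon\,\sup|\Delta| .\tag{5}
$$

Indeed, one integrates $\nabla F$ along $\theta+u\Delta$, $0\le u\le1$, and these maps are injective with Jacobian close to one.

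Fix a smooth even cutoff $0\le m\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ beyond $1$. Let $\check m$ be the two-dimensional inverse Fourier transform of $m(|\mathbf Q|)$. At total pair momentum $\mathbf P=\mathbf p_1+\mathbf p_2$, let $\psi_{\mathbf P}(\mathbf r)$ be the relative wave function and put $\mathcal V(\mathbf P)=\int V|\psi_{\mathbf P}|^2d^2r$. Thus $\int\mathcal V\,d^2P=\langle V(\mathbf r_1-\mathbf r_2)\rangle$.

**Lemma 2 (close encounters).** *For every $a>0$ with $a\ge l_z$,*

$$
\Big|\int\hat\psi(\mathbf p_1+\mathbf Q,\mathbf p_2-\mathbf Q)\,m(a|\mathbf Q|)\,d^2Q\Big|^2\le Ca\,\mathcal V(\mathbf P).
$$

*Proof.* Up to a constant, the integral is the overlap of $\psi_{\mathbf P}$ with $a^{-2}\check m(\mathbf r/a)$ times a plane wave. Apply Cauchy–Schwarz with weight $V$. By (2), $\int a^{-4}|\check m(\mathbf r/a)|^2V^{-1}d^2r\le Ca$. ∎

**Lemma 3 (alignment).** *For $M\ge1$, $\ \limsup\int_{|\sin\theta_{12}|\ge M\varepsilon}|F|^2d\theta\le C/M$.*

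*Proof.* For angles $\omega=(\omega_1,\omega_2)$ put $\mathbf e_i=\mathbf e(\omega_i)$, and restrict to $\sigma=|\sin(\omega_1-\omega_2)|\ge M\varepsilon$. Let $\lambda=l_z+\varepsilon k^{-1/2}+\varepsilon^3$, so that $\lambda/\varepsilon^2\to0$ and $\lambda k\to\infty$. Define

$$
B(\omega)=k\sigma\int\hat\psi(k\mathbf e_1+\mathbf Q,\,k\mathbf e_2-\mathbf Q)\,m(\lambda|\mathbf Q|/\sigma)\,d^2Q .
$$

The map $\omega\mapsto\mathbf P=k(\mathbf e_1+\mathbf e_2)$ is two-to-one with Jacobian $k^2\sigma$. Lemma 2 with $a=\lambda/\sigma$ therefore gives $\|B\|^2\le C\lambda\langle V\rangle\to0$.

We now show that $B$ is close to a multiple of $F$. Substitute $\tau=(\mathbf Q\cdot\mathbf e_1,-\mathbf Q\cdot\mathbf e_2)$. Then $B=k\int\hat\psi\,m\,d^2\tau$ and $|\mathbf Q|\le\sqrt2|\tau|/\sigma$. The map $(\omega,\tau)\mapsto(\mathbf p_1,\mathbf p_2)$ is at most two-to-one, with Jacobian $k^2$. On the support of $m$ we have $|\tau|\le\sqrt2/\lambda$ and

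$$
t_i=\tau_i+O(Q^2/k)=\tau_i+o(|\tau|).
$$

We split $B$ into three parts.

* The part coming from $\psi_1$ has squared norm at most $C\varepsilon^2\ln(1/\lambda)\to0$. This follows from Cauchy–Schwarz with weight $1+|\tau|^2$ and Lemma 1.
* The part coming from $\psi_0$ with $|\tau|>R$ has norm at most $C/R$. This follows in the same way with weight $(1+|\tau|^2)^2$.
* For $|\tau|\le R$ we eventually have $m=1$, while $t_i-\tau_i\to0$ uniformly. The momentum angles are $\omega+\Delta$, with $|\Delta|\le CR/(Mk\varepsilon)$ and $|\partial_\omega\Delta|\le CR/(k\sigma^2)\to0$. By (5), this part differs in norm by at most $CR/M+o(1)$ from $F(\omega)\int_{|\tau|\le R}\varphi(\tau_1)\varphi(\tau_2)\,d^2\tau$.

Hence the norm of $F$ on $\{\sigma\ge M\varepsilon\}$ is at most $C(1/R+R/M)+o(1)$. Take $R=\sqrt M$. ∎

For a function $W$ on the plane, define the line integral $\overline W_\alpha(b)=\int W\big(s\,\mathbf e(\alpha)+b\,\mathbf e^\perp(\alpha)\big)ds$, where $\mathbf e^\perp(\alpha)=\mathbf e(\alpha+\pi/2)$.

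**Lemma 4 (classical beams).** *Along a subsequence there is a probability measure $\mu$ on a common direction $\alpha$, tilts $\beta\in\mathbb R^N$ and offsets $\xi\in\mathbb R^N$, with the following properties. The laws of $|\sin\theta_{ij}|/\varepsilon$ and $|L_i|/k\varepsilon$ converge to those of $|\beta_i-\beta_j|$ and $|\xi_i|$. Moreover*

$$
\tfrac12\int|\xi|^2d\mu\le\liminf\varepsilon^{-2}\sum_i\langle h_i\rangle ,\tag{6}
$$

*and, for continuous $W$ of compact support,*

$$
\varepsilon^{-1}\langle W(\mathbf r_i/\varepsilon)\rangle\to\pi^{-1/2}\int\overline W_\alpha(\xi_i)\,d\mu ,\tag{7}
$$

$$
\varepsilon^{-1}\Big\langle W\Big(\frac{\mathbf r_i-\mathbf r_j}\varepsilon\Big)\Big\rangle\to\frac1\pi\int d\mu\int ds\,e^{-2s^2}\,\overline W_\alpha\big(\xi_i-\xi_j+(\beta_i-\beta_j)s\big).\tag{8}
$$

*Proof. The measure.* We use a Husimi distribution, as is standard in semiclassical analysis [15]. Let $\zeta(\theta)=k^{N/4}\zeta_0(\sqrt k\,\theta)$, with $\zeta_0$ real, smooth, compactly supported and normalized in $L^2$. For $n\in\mathbb Z^N$ put

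$$
\mu_\varepsilon(\theta,n)=(2\pi)^{-N}\Big|\int F(\theta')\,\zeta(\theta'-\theta)\,e^{-in\cdot\theta'}d\theta'\Big|^2 .
$$

Introduce the variables

$$
\alpha=\theta_1,\qquad\mathbf e(\theta_i)=\eta_i\,\mathbf e(\alpha+\varepsilon\beta_i),\qquad\xi_i=-\eta_in_i/k\varepsilon,
$$

with $\eta_i=\pm1$ and $|\varepsilon\beta_i|\le\pi/2$.

The marginals of $\mu_\varepsilon$ are the distributions of $\theta$ and $L$ in $F$, smeared over widths $k^{-1/2}=o(\varepsilon)$ and $k^{1/2}=o(k\varepsilon)$. Parseval's identity gives $\int|\xi|^2d\mu_\varepsilon=\|\nabla F\|^2/(k\varepsilon)^2+O(1/\gamma)$. Lemmas 1 and 3 now give tightness, a subsequential limit $\mu$, the stated laws, and (6).

Parseval's identity also gives, for bounded $y$ and bounded $A(\theta)$ with Lipschitz constant $O(1/\varepsilon)$,

$$
\int A\,\big\langle F(\theta+y/k\varepsilon),F(\theta)\big\rangle\,d\theta=\int A\,e^{-iy\cdot n/k\varepsilon}\,d\mu_\varepsilon+O(\gamma^{-1/2}).\tag{9}
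$$

*A uniform bound.* Suppose first that $\hat W$ is continuous with compact support. For the pair $(1,2)$ in the state $\psi_0$, the left side of (8) is

$$
I=\frac\varepsilon{4\pi^2}\int d^2Q\,\hat W(\varepsilon\mathbf Q)\int\big\langle\hat\psi_0(\mathbf p_1+\mathbf Q,\mathbf p_2-\mathbf Q),\,\hat\psi_0(\mathbf p_1,\mathbf p_2)\big\rangle\,d^2p_1d^2p_2 .
$$

Denote shifted variables by primes, and write $\mathbf Q=v\,\mathbf e(\theta_1)+(q/\varepsilon)\,\mathbf e^\perp(\theta_1)$. Since $Q\le C/\varepsilon$, we have $t_1'-t_1=v+O(1/\gamma)$.

Put $\hat\psi_0=e^{-t_1^2/4}\tilde\psi$, so that $\|\tilde\psi\|\le C$. The extracted factor satisfies $e^{-(t_1^2+t_1'^2)/4}\le Ce^{-v^2/16}$. The same holds with $v$ replaced by $\mathbf Q\cdot\mathbf e(\theta_1')$. Also $\varepsilon\int_{Q\le C/\varepsilon}e^{-v^2/16}d^2Q\le C$. By Cauchy–Schwarz, any region $\Omega$ of integration thus contributes at most

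$$
C\Big(\varepsilon\int_\Omega e^{-v^2/16}\,|\tilde\psi(\mathbf p_1,\mathbf p_2)|^2\Big)^{1/2}.
$$

So $I$ is bounded. Using Lemma 3, we may also restrict $t_1,t_2,v$ and, with a smooth cutoff, $\beta_2$ to large bounded sets, at an arbitrarily small cost.

*The limit.* On these sets,

$$
t_1'=t_1+v+o(1),\qquad t_2'=t_2-\eta_2(v+q\beta_2)+o(1),
$$

$$
\theta_1'=\theta_1+\frac{q+o(1)}{k\varepsilon},\qquad\theta_2'=\theta_2-\frac{\eta_2q+o(1)}{k\varepsilon}.
$$

The angular displacements have derivatives $O(Q/k)\to0$, so (5) removes their error terms. The $t$-integrals give $e^{-v^2/4-(v+q\beta_2)^2/4}$, whose integral over $v$ is $\sqrt{2\pi}\,e^{-q^2\beta_2^2/8}$. By (9),

$$
I\to(2\pi)^{-3/2}\int d\mu\int dq\;\hat W\big(q\,\mathbf e^\perp(\alpha)\big)\,e^{-q^2\beta_2^2/8}\,e^{iq(\xi_1-\xi_2)} .
$$

For Schwartz functions $W$, Fourier inversion turns this into (8). Other pairs are treated identically. Omitting particle 2 from the calculation gives (7).

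*Removing the restrictions.* Apply the uniform bound to $W_*=(1+r)^{-3}*|\check m|^2$, which satisfies $W_*\ge c(1+r)^{-3}$. Since $\|\psi_1\|=O(\varepsilon)$, replacing $\psi_0$ by $\psi$ changes the left sides of (7) and (8) by $O(\varepsilon^{1/2})$ whenever $|W|\le C(1+r)^{-3}$. The same bound shows that both sides are controlled by $C\sup(1+r)^3|W|$. In this norm, every continuous $W$ of compact support is a limit of Schwartz functions with compactly supported transform. ∎

## 3 Results

Let $z_1<\dots<z_N$ be the zeros of the Hermite polynomial $H_N$ (weight $e^{-z^2}$), and define

$$
g=\sqrt{2/\pi}\,(1-2\cos^2\Theta),\qquad X_i=g^{1/4}z_i .
$$

Let $n(\mathbf r)=\sum_i\langle\delta(\mathbf r-\mathbf r_i)\rangle$ be the density and $G(\mathbf r)=\sum_{i\ne j}\langle\delta(\mathbf r-\mathbf r_i+\mathbf r_j)\rangle$ the pair distribution. Their limits are understood after integration against continuous functions of compact support.

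**Theorem 1.** *There is a constant $C_*(N,\Theta)$ such that, if $D\to0$ with $kD\ge C_*(\ln1/D)^{3/2}$, any choice of ground states has the following properties.*

*(a) The energy satisfies $E/D\to\sqrt g\,N(N-1)/2$.*

*(b) For every $\delta>0$, the probabilities of $|\sin\theta_{ij}|>\delta\varepsilon$ and of $\min_j|L_i/k\varepsilon-X_j|>\delta$ tend to zero.*

*(c) For $\Theta=90^\circ$, the angular averages $\bar n$ and $\bar G$ satisfy*

$$
\varepsilon\,\bar n(\varepsilon r)\to\frac1{\pi^{3/2}}\sum_i\frac{\mathbf 1_{r>|X_i|}}{\sqrt{r^2-X_i^2}},\qquad
\varepsilon\,\bar G(\varepsilon r)\to\frac1{\sqrt{2\pi^3}}\sum_{i\ne j}\frac{\mathbf 1_{r>|X_i-X_j|}}{\sqrt{r^2-(X_i-X_j)^2}} .
$$

*(d) For $\Theta<90^\circ$,*

$$
\varepsilon\,n(\varepsilon\mathbf r)\to\frac1{\sqrt\pi}\sum_i\delta(x-X_i),\qquad
\varepsilon\,G(\varepsilon\mathbf r)\to\frac1{\sqrt{2\pi}}\sum_{i\ne j}\delta(x-X_i+X_j).
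$$

For perpendicular dipoles, the particles form a chain with no preferred orientation. The density has sharp concentric rings, and the pair distribution has a complete hole below the smallest spacing of the chain. For $N=3$ the sites are at $0$ and $\pm1.16\sqrt D$, and $E\simeq2.68\,D$.

Any tilt pins the chain to the $x$-axis. The density near the trap centre then has $N$ sharp peaks of equal weight along that axis. This is the weak-coupling, arbitrary-$N$ counterpart of the three-peak chain computed in [13].

There is no such order at $k=0$. A logarithmic cutoff at coincident positions then removes the interaction at vanishing cost as $D\to0$, and the oscillator gap forces the spatial ground state to approach the ideal condensate.

The condition of Theorem 1 has the optimal form.

**Theorem 2.** *Let $N\ge3$. There is a constant $c_*(N,\Theta)>0$ such that any sequence of ground states with $D\to0$ and $k>0$ satisfying (a) and (b) has*

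$$
\liminf\frac{kD}{(\ln1/D)^{3/2}}\ge c_* .
$$

At large $k$, the threshold for the chain is therefore of order

$$
D_c\sim\frac{(\ln k)^{3/2}}k .
$$

### Proof of Theorem 1

**The classical chain.** We recall the equilibrium of Calogero's inverse-square model [16]. For distinct $\xi_i$, expanding the square gives

$$
\mathcal E(\xi):=\frac12\sum_i\xi_i^2+\sum_{i<j}\frac g{(\xi_i-\xi_j)^2}
=\frac12\sum_i\Big(\xi_i-\sum_{j\ne i}\frac{\sqrt g}{\xi_i-\xi_j}\Big)^2+\sqrt g\,\frac{N(N-1)}2 .\tag{10}
$$

All the squares vanish exactly when $\Pi(z)=\prod_i(z-g^{-1/4}\xi_i)$ solves $\Pi''-2z\Pi'+2N\Pi=0$. Thus the minimizers are the permutations of $X=(X_1,\dots,X_N)$.

Direct integration along a line gives

$$
(\overline{V_0})_\alpha(b)=\frac{2\kappa(\alpha)}{b^2},\qquad\kappa(\alpha)=1-\cos^2\Theta\,(1+\sin^2\alpha).\tag{11}
$$

Hence $\sqrt{2/\pi}\,\kappa(\alpha)\ge g$. For $\Theta<90^\circ$, equality holds only at $\alpha=\pm\pi/2$.

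**Upper bound.** We place one Gaussian beam on each site. Use rotated coordinates $(s,b)$, with $s$ along the $y$-axis, and rotate the spin so that $h$ keeps its form. Write the momentum as $(k+v,q)$.

Assume $\gamma\ge K\Lambda^{3/2}$, with $K$ to be fixed, and let $w^2=1/(K\Lambda)$. Then $w\to0$, while $\gamma w\to\infty$ and $\gamma w^2\to\infty$. For the site $X_i$ define

$$
\hat u_0=\sqrt{\varepsilon w}\;\varphi(\tau)\,\varphi(z)\,e^{-iq\varepsilon X_i},\qquad\tau=v+\frac{q^2}{2k},\qquad z=\varepsilon wq,
$$

$$
\hat u=\chi\,\hat u_0,\qquad\chi=\frac1{\sqrt2}\begin{pmatrix}1\\[2pt] i\,\big(1+\frac{v+iq}k\big)\big(1-\frac{\tilde t}k\big)\end{pmatrix},\qquad\tilde t=\frac{p^2-k^2}{2k}=\tau+\frac{v^2}{2k}.
$$

In this paragraph, error terms may be multiplied by polynomials in $\tau,z$ of bounded degree and with bounded coefficients. Note that $v=\tau-z^2/(2\gamma w^2)$ is such a polynomial and that $q/k=\varepsilon z/(\gamma w)$. Direct multiplication gives

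$$
(\mathcal S+k)\chi=-\tau\chi+O(1/k),\qquad|\chi|^2=1+O(k^{-2}),\qquad\nabla_{\mathbf p}\chi=O(1/k).
$$

Moreover $\chi$ is a constant unit spinor plus $o(1)$. Since $1/k=o(\varepsilon^2)$ and

$$
\|\nabla_{\mathbf p}\hat u_0\|^2=\tfrac12+\varepsilon^2X_i^2+O\big(\varepsilon^2w^2+\varepsilon^2/(\gamma w)^2\big),
$$

we obtain

$$
\|u\|^2=1+o(\varepsilon^2),\quad\|(\mathcal S+k)u\|^2=\tfrac12+o(\varepsilon^2),\quad\|ru\|^2=\tfrac12+\varepsilon^2X_i^2+o(\varepsilon^2).\tag{12}
$$

In real space,

$$
|u_0|^2=\varphi(s)^2\,\frac{e^{-Y^2}}{\sqrt\pi\,\ell_s},\qquad Y=\frac{b-\varepsilon X_i}{\ell_s},\qquad\ell_s^2=\varepsilon^2\Big(w^2+\frac{s^2}{\gamma^2w^2}\Big).
$$

A polynomial in $\tau,z$ acts on $u_0$ as multiplication by a polynomial in $s,Y$ with bounded coefficients. Thus $|u|^2/|u_0|^2-1$ is bounded by $o(1)$ times a fixed polynomial in $|s|,|Y|$.

Let $3d$ be the smallest distance between sites. For $s^2\le20\Lambda$ we have $\ell_s^2\le21\varepsilon^2/(K\Lambda)$. Choose $K=1680/d^2$. Then $|b-\varepsilon X_i|>d\varepsilon/2$ implies that $s^2\ge20\Lambda$ or $Y^2\ge20\Lambda$. This region therefore has weight $O(\varepsilon^{10})$.

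Multiply $u$ by a smooth cutoff that equals $1$ for $|b-\varepsilon X_i|\le d\varepsilon/2$ and vanishes for $|b-\varepsilon X_i|\ge d\varepsilon$. Its commutator with $\mathcal S$ is $O(1/\varepsilon)$. So the norm of $u$ changes by $O(\varepsilon^4)$, and the other two norms in (12) increase by at most $O(\varepsilon^4)$. The normalized orbital has $\langle h\rangle\le\varepsilon^2X_i^2/2+o(\varepsilon^2)$.

The $N$ orbitals have disjoint supports and $H$ is local, so their symmetrized product has no exchange energy. In each direct term use $V\le V_0$, and rescale by $\varepsilon$ both transverse coordinates and the longitudinal separation $s'$. On the supports, the rescaled potential is at most $C(d^2+s'^2)^{-3/2}$. Also $\ell_s/\varepsilon\to0$ for bounded $s$. By dominated convergence and (11), the direct term is at most

$$
\varepsilon^2\,(\overline{V_0})_{\pi/2}(X_i-X_j)\int\varphi^4\,ds+o(\varepsilon^2)=\frac{\varepsilon^2g}{(X_i-X_j)^2}+o(\varepsilon^2).
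$$

Therefore

$$
\limsup E/\varepsilon^2\le\mathcal E(X).\tag{13}
$$

**Lower bound and structure.** By (13) the ground states satisfy (3), so Lemma 4 applies to any subsequence. Let $0\le W\le V_0$ be continuous, with compact support away from the origin. By (2),

$$
\varepsilon^{-2}D^2V(\mathbf r)\ge(1-o(1))\,\varepsilon^{-1}W(\mathbf r/\varepsilon).
$$

Use (6) and (8), and then let $W$ increase to $V_0$. Monotone convergence gives

$$
\liminf\frac E{\varepsilon^2}\ge\int d\mu\,\Big[\frac{|\xi|^2}2+\sum_{i<j}\frac{2\kappa(\alpha)}\pi\int\frac{e^{-2s^2}\,ds}{(\xi_i-\xi_j+(\beta_i-\beta_j)s)^2}\Big].
$$

The $s$-integral diverges unless $\beta_i=\beta_j$: beams that are not parallel cross. Hence all $\beta_i$ agree $\mu$-almost surely. The bracket is then at least $\mathcal E(\xi)\ge\mathcal E(X)$. Together with (10) and (13), this proves (a).

Equality forces $\xi$ to be a permutation of $X$ almost surely. For $\Theta<90^\circ$ it also forces $\alpha=\pm\pi/2$. The set of sites is symmetric under reflection, so (b) follows from Lemma 4, and (d) follows from (7) and (8).

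For (c), take $W$ radial in (7) and (8) and use

$$
\overline W_\alpha(b)=\frac1\pi\int_{r>|b|}\frac{W(r)\,d^2r}{\sqrt{r^2-b^2}} .
$$

The limits are the same for every subsequence, which completes the proof. ∎

### Proof of Theorem 2

Two of the bosons must move in the same direction, so their relative wave function is even. We show that diffraction then brings them into contact with a probability of at least $e^{-C\gamma^{2/3}}$, whereas the energy allows only a power of $\varepsilon$.

**Step 1: $\gamma\to\infty$.** Fix $\delta>0$. The condition on $L_1$ in (b) admits at most $N(2\delta k\varepsilon+1)$ integers. At fixed $\theta_2$, the condition on $\theta_{12}$ admits a set of angles $\theta_1$ of measure at most $2\pi\delta\varepsilon$. Computing the Hilbert–Schmidt norm in $\theta_1$, we see that the product of the two projections has squared operator norm at most $N\delta(2\delta\gamma+\varepsilon)$.

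Both projections leave $\psi$ asymptotically unchanged, so $\liminf\gamma\ge1/(2N\delta^2)$. Since $\delta$ is arbitrary, $\gamma\to\infty$. Thus (3) holds and Lemmas 1 and 2 apply. We may assume $\gamma\le\Lambda^{3/2}$, since otherwise there is nothing to prove.

**Step 2: an even relative wave function.** Among three particles moving along one axis, two move the same way. By (b) and symmetry, $|\theta_{12}|\le\varepsilon$ with probability at least $1/3-o(1)$.

Since $\langle(\mathcal S+k)^2\rangle\le C$, each particle has the lower-helicity spinor $(1,ie^{i\theta})/\sqrt2$ with probability $1-O(k^{-2})$. For $|\theta_{12}|\le\varepsilon$, the product of two such spinors is a triplet up to $O(\varepsilon)$.

We project $\psi$ on the triplet states of the pair $(1,2)$. This preserves the upper bounds on $\psi_1$, $\nabla F$ and $\langle V\rangle$, and makes $F$ symmetric in $\theta_1,\theta_2$. Put $\nu=1/10$ and

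$$
f(q)=\sqrt{\frac2{k\varepsilon}}\;m(\varepsilon^\nu q)\,F\Big(\alpha+\frac q{k\varepsilon},\,\alpha-\frac q{k\varepsilon}\Big).
$$

We regard $f(q)$ as a vector in $L^2(d\alpha)$ and the remaining variables. For small $\varepsilon$,

$$
f(-q)=f(q),\qquad\|f\|+\|f'\|\le C,\qquad\int_{|q|\le\gamma}|f|^2dq\ge\tfrac14 .\tag{14}
$$

**Step 3: the contact amplitude is small.** Take $\mathbf P=(2k+\tau)\,\mathbf e(\alpha)$ with $|\tau|\le\varepsilon^{-3\nu}$, and $a=\varepsilon^{1+\nu}\ge l_z$. Define

$$
B(\tau,\alpha)=\sqrt{2k\varepsilon}\int\hat\psi\big(\tfrac{\mathbf P}2+\mathbf Q,\tfrac{\mathbf P}2-\mathbf Q\big)\,m(a|\mathbf Q|)\,d^2Q .
$$

Since $d^2P=(2k+\tau)\,d\tau\,d\alpha$, Lemma 2 gives $\|B\|^2\le C\varepsilon a\langle V\rangle\le C\varepsilon^\nu$.

By Cauchy–Schwarz on the disc $Q\le1/a$, any part $\psi'$ of the state gives a contribution to $B$ of squared norm at most $C\varepsilon a^{-2}\|\psi'\|^2$. For $\psi_1$ this is $O(\varepsilon^{1-2\nu})$.

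Write $\mathbf Q=v\,\mathbf e(\alpha)+(q/\varepsilon)\,\mathbf e^\perp(\alpha)$. Since $t_1-t_2=2v(1+o(1))$, the part of $\psi_0$ with $|v|>\varepsilon^{-\nu}$ contributes less than any power of $\varepsilon$. In the remaining region $|v|,|q|\le\varepsilon^{-\nu}$, and $k\ge\varepsilon^{-2}$ gives

$$
t_{1,2}=\frac\tau2\pm v+\frac{q^2}{2\gamma}+O(\varepsilon),\qquad\theta_{1,2}=\alpha\pm\frac{q+O(\varepsilon)}{k\varepsilon},
$$

$$
m(a|\mathbf Q|)=m(\varepsilon^\nu q)+O(\varepsilon),\qquad\sqrt{\rho_1\rho_2}=k\,(1+O(\varepsilon)).
$$

We drop these errors, using (5) for the angles. The ranges of $\tau,v,q$ amplify them by at most $\varepsilon^{-3\nu}$, so $B$ changes in norm by $O(\varepsilon^{1-3\nu})$. Integrating over $v$ leaves

$$
T(\tau)=\int f(q)\,e^{-(\tau+q^2/\gamma)^2/4}\,dq .
$$

This function is negligible for $|\tau|>\varepsilon^{-3\nu}$. Hence $\int_{\mathbb R}|T|^2d\tau\le C\varepsilon^\nu$, and Plancherel's theorem gives

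$$
\int e^{-2s^2}|A(s)|^2ds\le C\varepsilon^\nu,\qquad A(s)=\int f(q)\,e^{isq^2/\gamma}dq .\tag{15}
$$

**Step 4: the contact amplitude cannot be too small.** We recover $f$ from $A$ with an entire multiplier, in the spirit of observability estimates for the Schrödinger equation [17]. For $0\le\tau\le\gamma$ set

$$
f_\tau(q)=f(q)\,e^{-(q^2/\gamma-\tau)^2/16},\qquad\Phi_\tau(y)=\int f_\tau(q)\cos(yq)\,dq .
$$

Because $f$ is even, $\Phi_\tau$ is the full Fourier transform of $f_\tau$. This is where Bose statistics enters.

From (14) and $q^2/\gamma^2\le1+|q^2/\gamma-\tau|$, we get

$$
\int_0^\gamma\|f_\tau\|^2d\tau\ge c,\qquad\int_0^\gamma\|f_\tau'\|^2d\tau\le C .
$$

By Plancherel's theorem and Chebyshev's inequality, there is a constant $y_0$ such that

$$
\int_0^\gamma d\tau\int_{|y|\le y_0}|\Phi_\tau(y)|^2dy\ge c .\tag{16}
$$

The function $\Psi(z)=\cos(y\sqrt{\gamma z})\,e^{-(z-\tau)^2/16}$ is entire. Writing $\Psi(z)=\int\tilde\Psi(s)e^{isz}ds$ for real $z$, we have

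$$
\Phi_\tau(y)=\int\tilde\Psi(s)\,A(s)\,ds .
$$

For $\tau\ge0$ one has $|\mathrm{Im}\sqrt z|\le|z-\tau|^{1/2}$. Young's inequality then gives, for $|y|\le y_0$,

$$
|\cos(y\sqrt{\gamma z})|\le\exp\big(|z-\tau|^2/32+C\gamma^{2/3}\big).
$$

In $\tilde\Psi(s)=(2\pi)^{-1}\int\Psi(z)e^{-isz}dz$, shift the contour to $\mathrm{Im}\,z=-8s$. The exponential $e^{-isz}$ supplies a factor $e^{-8s^2}$, the Gaussian supplies $e^{4s^2}$, and the cosine supplies at most $e^{2s^2+C\gamma^{2/3}}$. An integrable factor $e^{-(\mathrm{Re}\,z-\tau)^2/32}$ remains. Hence

$$
|\tilde\Psi(s)|\le C\,e^{C\gamma^{2/3}}e^{-2s^2}.
$$

With (15), Cauchy–Schwarz gives $|\Phi_\tau(y)|^2\le Ce^{C\gamma^{2/3}}\varepsilon^\nu$. Inserting this in (16) yields $c\le C\gamma\,e^{C\gamma^{2/3}}\varepsilon^\nu$, that is, $\gamma\ge c\Lambda^{3/2}$. By (a), all the constants depend only on $N$ and $\Theta$. ∎

## 4 Conclusions and outlook

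The enhancement of Wigner localization found numerically in [13] holds for every particle number and has no finite limit. Sufficiently strong Rashba coupling orders arbitrarily weak planar dipoles, and for $N\ge3$ the threshold for the resulting chain scales as $(\ln k)^{3/2}/k$. Its sites, energy, density and pair distribution follow from the classical inverse-square model.

The chain differs from the triangular and rectangular molecules seen at $D\gtrsim1$. Each atom is localized across the chain to a small fraction of the spacing $\sqrt D$, but extends over an oscillator length along its beam. The order should also be visible in configuration-interaction calculations, as peaks in the orbital occupations at $L\simeq k\sqrt D\,X_i$.

Our statements are asymptotic at fixed $N$, and the constants $c_*$ and $C_*$ are not optimized. They require a thin layer, $l_z\ll D$. For tilted dipoles we have set $l_z=0$, because the finite-thickness potential has an attractive core. Theorem 2 concerns the chain and does not exclude other kinds of order below its threshold. The regime $l_z\gtrsim D$, in which beams can cross at little cost, and the transition from chains to polygons at larger $D$ are not covered here.
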